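\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}

\begin{document}

\begin{center}
{\large\bf False Discovery Rate Control under Arbitrary Dependence\\ Using Decoy Subsamples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
To control the false discovery rate (FDR) for $m$ arbitrarily dependent $p$-values, the Benjamini--Hochberg (BH) procedure must be run at a level reduced by a factor of about $\log m$. We show that this penalty can be removed when the subjects are independent. Our \emph{decoy-subsample procedure} reruns BH on subsamples and reports the original discoveries if all runs make about equally many. It controls the FDR in finite samples for any marginally valid tests and any dependence between variables. For independent or locally dependent variables with sufficiently many discoveries, it returns the BH list at nearly the nominal level $\alpha$ with high probability. We also determine the price of this guarantee. For tests that use $k$ subjects, $(1+o(1))\sqrt{2k\log(1/\alpha)}$ extra subjects are sufficient, and for some tests they are necessary for every procedure, as $k\to\infty$ and then $\alpha\to0$. With $o(\sqrt k)$ extra subjects, keeping the sensitivity of BH forces the worst-case FDR to tend to one. An application to testing equality of means is given.
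\end{quotation}

\section{Introduction}

\subsection{Existing approaches to FDR control under dependence}

A typical large-scale study measures many variables, such as gene expression levels, on each of a number of subjects. The subjects can usually be regarded as independent. The variables cannot, and their dependence is rarely known.

The BH procedure controls the FDR for independent or suitably positively dependent $p$-values (Benjamini and Hochberg, 1995; Benjamini and Yekutieli, 2001). Outside these cases it can fail, even for two-sided Gaussian tests (Dobriban, 2026). The general remedy is the Benjamini--Yekutieli (BY) procedure, which divides the level by $1+1/2+\cdots+1/m$. This factor is sharp for BH (Guo and Rao, 2008), and it is paid whether or not any dependence is present. Other remedies need more information. Conditional calibration needs a model for the joint distribution (Fithian and Lei, 2022). Joint permutation methods need the null variables to be jointly invariant, which fails if their correlations differ between cases and controls (Westfall and Young, 1993; Hemerik and Goeman, 2018). Asymptotic arguments typically assume that the dependence is weak (Storey et al., 2004; Liu and Shao, 2014).

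The target-decoy procedure of He et al.\ (2018) needs no null distribution, since each variable competes with permuted copies of itself. Its guarantee covers independent variables and the hypothesis of exchangeability. Those authors left two problems open: FDR control under dependence, and the weaker hypothesis of equal means.

\subsection{Our approach to FDR control}

We use the independence of the subjects in place of any assumption on the variables. The factor $\log m$ arises because the number of discoveries may fall on any of about $\log m$ scales, in a way that is correlated with the errors. If its scale were known in advance, there would be almost no penalty. We show that the data can certify such a scale. If the number of discoveries hardly changes when any $d$ of the $n$ subjects are removed, then it is close to a \emph{nonrandom} number, outside an event of probability $2e^{-d^2/(2n)}$. This holds for every distribution of the subjects and every test statistic.

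This leads to three main results.
\begin{enumerate}
\item BH followed by a check on subsamples controls the FDR under arbitrary dependence (Theorem~\ref{thm:control}). Only marginal validity of the tests is used.
\item For independent or locally dependent variables with sufficiently many discoveries, the check is passed with high probability, whatever the test (Theorem~\ref{thm:power}).
\item The number of subjects spent on the check is asymptotically optimal among all procedures, including its constant, in the worst case over tests (Theorems~\ref{thm:lower} and~\ref{thm:price}).
\end{enumerate}

Section~\ref{sec:approach} presents the procedure and the control theorem. Section~\ref{sec:power} studies power and optimality, and explains why the benchmark is BH and not the target-decoy procedure. Section~\ref{sec:means} treats equality of means. Related works are discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} concludes. All proofs are in the Supplementary Materials.

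\section{The decoy-subsample approach}\label{sec:approach}

\subsection{Problem formulation}

We observe $m$ variables on $n$ subjects. The subjects are divided in advance into $L$ \emph{independent blocks}. A block may be one subject, one case-control pair, or a larger group. Any random numbers used by the tests are regarded as parts of the blocks. Within a block, the joint distribution of the variables is arbitrary.

Variable $j$ has a null hypothesis $H_{j0}$ and a \emph{target} $p$-value $p_j$, which may use some or all of the blocks. Let $\mathcal H_0$ be the set of true nulls. The false discovery proportion of a rejection set $\mathcal R$ is $\FDP=|\mathcal R\cap\mathcal H_0|/(|\mathcal R|\vee1)$, and $\FDR=\E(\FDP)$. BH at level $q\in(0,1)$ rejects the $R$ hypotheses with $p_j\le qR/m$, where
\[
R=\max\big\{s\in\{0,\dots,m\}:\#\{j:p_j\le qs/m\}\ge s\big\}.
\]
Our only requirement on the tests is that, for some constant $\pi$,
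\begin{equation}\label{eq:valid}
\sum_{j\in\mathcal H_0}\Pr(p_j\le t)\le\pi mt\qquad\text{for all }t\in[q/m,q].
\end{equation}
Valid $p$-values satisfy this for all $t$ with $\pi=|\mathcal H_0|/m\le1$. For example, in the setting of He et al.\ (2018), let $p_j$ be the fraction of the scores of variable $j$, target and decoys together, that are at least the target score. Then \eqref{eq:valid} holds for any scoring function, provided each null variable is exchangeable on its own.

\subsection{The basic decoy-subsample procedure}

Fix an integer $0\le\ell<L$, a level $q$ and a tolerance $\lambda\ge1$. A \emph{decoy subsample} is a set $S$ of $L-\ell$ blocks. There are $B=\binom L\ell$ of them.

\medskip
\noindent\emph{Algorithm 1: the basic decoy-subsample procedure}
\begin{enumerate}
\item Apply BH at level $q$ to the target $p$-values. Let $R$ be the number of rejections.
\item For each decoy subsample $S$, recompute the $p$-values from the blocks in $S$ alone and apply BH at level $q$. Let $R_S$ be the number of rejections.
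\item If $R/\lambda\le R_S\le\lambda R$ for every $S$, report the rejections of Step 1. Otherwise report none.
\end{enumerate}

For example, if $R=400$ and $\lambda=1.05$, the list is reported when all decoy counts lie between 381 and 420. Only the counts are compared. The lists themselves may differ.

\subsection{The randomized and adaptive procedures}

Even for independent variables, the BH count can be unstable at a level where it is about to jump. A slight randomization avoids such levels.

\medskip
\noindent\emph{Algorithm 2: the randomized procedure.} Given $q_0$ and $\lambda>1$ with $q_0\lambda<1$, draw $U$ uniformly from $[0,1]$, independently of the data. Run Algorithm 1 with $q=q_0\lambda^U$.

\medskip
Under strong dependence a tight check may fail. Several tolerances can then be tried together.

\medskip
\noindent\emph{Algorithm 3: the adaptive procedure.} Given pairs $(q_1,\lambda_1),\dots,(q_J,\lambda_J)$, run Algorithm 1 for each and report the longest list. The value $\lambda_i=\infty$ means that no check is made.

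\subsection{Control theorem}

Let $I(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$ for $0\le x\le1$, so that $I(x)\ge x^2/2$ and $I(1)=\log2$. Put
\begin{equation}\label{eq:delta}
\delta=2\exp\Big\{-L\,I\Big(\frac{\ell+1}L\Big)\Big\}\le2\exp\Big\{-\frac{(\ell+1)^2}{2L}\Big\}.
\end{equation}

\begin{theorem}\label{thm:centre}
For each decoy subsample $S$, let $R_S\in\{0,\dots,m\}$ be any measurable function of the blocks in $S$. There is a nonrandom integer $r^*$ such that
\[
\Pr\Big(\min_SR_S\le r^*\le\max_SR_S\Big)\ge1-\delta.
\]
\end{theorem}

The number $r^*$ depends on the unknown distribution, but it never has to be computed.

\begin{theorem}\label{thm:control}
If the blocks are independent and \eqref{eq:valid} holds, then under arbitrary dependence between the variables Algorithm 1 satisfies
\begin{equation}\label{eq:main}
\FDR\le\pi q\big\{1+\min(2\log\lambda,\log m)\big\}+\delta.
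\end{equation}
For valid $p$-values, Algorithm 2 has FDR at most $q_0\lambda(1+2\log\lambda)+\delta$, and Algorithm 3 has FDR at most the sum of the bounds \eqref{eq:main} over its $J$ pairs.
\end{theorem}

Thus $\log m$ is replaced by $2\log\lambda$. For $\lambda=1.05$ the factor in braces is below $1.10$ for every $m$, whereas the BY factor for $m=10^6$ is about $14.4$. With one subject per block and $n=10{,}000$, taking $\ell=346$ gives $\delta<0.005$. Including a pair with $\lambda_i=\infty$ in Algorithm 3 guarantees the BY discoveries at a chosen fraction of the level.

The theorem holds for any decoy counts of the kind allowed in Theorem~\ref{thm:centre}. For instance, $R_S$ may be a prediction of the full-sample count from a working model, and an incorrect model affects only the power. With $L=9$ and $\ell=8$, nine such predictions give $\delta=1/256$.

\section{Power studies}\label{sec:power}

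\subsection{Results on independent and locally dependent variables}

In this subsection the target $p$-values are those of one fixed decoy subsample, so the other $\ell$ blocks serve only for the check. We assume that $\bar G(t)=\sum_j\Pr(p_j\le t)$ is the same for all subsamples. This holds when the blocks are identically distributed and the same test is used throughout.

\begin{theorem}\label{thm:power}
Suppose that the $p$-values of each subsample can be split into $\Delta$ classes, each consisting of mutually independent $p$-values. Suppose that $\bar G(t_0)\ge r:=mt_0/q_0$ for some $t_0\in(0,1]$. Then for every $\gamma\in(0,1]$, Algorithm 2 reports the whole BH list at its level $q\ge q_0$, and this list has at least $r/\lambda$ members, except with probability at most
\begin{equation}\label{eq:fail}
\frac{\gamma}{\log\lambda}+\frac{2\gamma\log(1/t_0)}{(\log\lambda)^2}+B(m+1)\exp\Big(-\frac{\gamma^2r}{4\lambda\Delta}\Big).
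\end{equation}
\end{theorem}

Independent variables have $\Delta=1$, and a dependency graph of maximum degree $D$ allows $\Delta=D+1$. The number $r$ is roughly a lower bound on the number of BH discoveries. For fixed $\lambda$ and $q_0$, a suitable $\gamma$ makes \eqref{eq:fail} tend to zero whenever $r/\{\Delta(\log m)^2\log(Bm)\}\to\infty$. No continuity of the $p$-values or stability of the test statistic is assumed, and the signals may be sparse.

\subsection{The number of extra subjects}

We now ask how many extra subjects any method must use. A \emph{test for $k$ subjects} is a sample space $\mathcal X$ together with a measurable map $\varphi:\mathcal X^k\to[0,1]$. It may depend on $m$. We observe $n=k+d$ independent and identically distributed subjects with values in $\mathcal X^m$. Let $p_j$ be $\varphi$ applied to variable $j$ on the first $k$ subjects. The hypothesis $H_{j0}$ states that $\Pr(p_j\le t)\le t$ for all $t$. This is the largest null hypothesis for which the test is valid.

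A \emph{procedure} is any rule, possibly randomized, that selects hypotheses using all the raw data. Write $\FDR^*_m$ for its largest FDR over all distributions of a subject. A sequence of procedures is \emph{$q$-sensitive} if the probability of at least one rejection tends to one as $m\to\infty$, uniformly over the distributions with independent variables for which
\begin{equation}\label{eq:signal}
\bar G(t)\ge mt/q\qquad\text{for some }t\in[m^{-3/4},1].
\end{equation}
This is a weak demand. Under \eqref{eq:signal}, BH at any fixed level above $q$ makes at least $m^{1/4}$ discoveries with high probability, and we ask for only one.

Let $Z$ be standard normal, with survival function $\bar\Phi$ and upper quantiles $z_a$.

\begin{theorem}\label{thm:lower}
Let $q\in(0,1)$, $c\ge0$ and $\varepsilon>0$. Let $J_1,\dots,J_K$ be intervals of the real line whose pairwise distances exceed $2c$. For all sufficiently large $k$ and all $d\le c\sqrt k$, there is a sequence of tests for $k$ subjects such that every $q$-sensitive sequence of procedures satisfies
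\[
\liminf_{m\to\infty}\FDR^*_m\ge\sum_{w=1}^K\min\{q,\Pr(Z\in J_w)\}-\varepsilon.
\]
\end{theorem}

Take intervals of probability at most $q$ that cover almost all the normal mass, with small gaps between them. The theorem then shows that if $d=o(\sqrt k)$, the worst-case FDR tends to one, however small the fixed level $q$ is.

Let $d^*(k,\alpha,q)$ be the least $d$ such that every sequence of tests for $k$ subjects admits a $q$-sensitive sequence of procedures with $\FDR^*_m\le\alpha$ for all $m$.

\begin{theorem}\label{thm:price}
For $0<q<\alpha<1$, $d^*(k,\alpha,q)$ is of exact order $\sqrt k$ as $k\to\infty$. If $q>\alpha/2$, then
\[
z_{\alpha/2}\le\liminf_{k\to\infty}\frac{d^*(k,\alpha,q)}{\sqrt k}\le\limsup_{k\to\infty}\frac{d^*(k,\alpha,q)}{\sqrt k}\le\sqrt{2\log\frac2{\alpha-q}}.
\]
The upper bound is achieved by Algorithm 2, which under \eqref{eq:signal} and independence reports all discoveries of BH at level $q$ with probability tending to one.
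\end{theorem}

If $q/\alpha$ is fixed in $(1/2,1)$ and $\alpha\to0$, both bounds are $(1+o(1))\sqrt{2\log(1/\alpha)}$. The price of arbitrary dependence is therefore
\[
(1+o(1))\sqrt{2k\log(1/\alpha)}\quad\text{extra subjects.}
\]
It is a vanishing fraction of the sample and does not grow with the number of variables.

\subsection{Comparison with the target-decoy procedure}

One might hope to recover the power of the target-decoy procedure instead of that of BH. This is impossible in general, at any sample size.

\begin{proposition}\label{prop:td}
Consider $n_1$ cases and $n_0$ controls, with $2\binom{n_0+n_1}{n_1}-1>1/\alpha$. For each $\varepsilon\in(0,1)$ there are models $P$ and $Q$ with independent subjects, such that the variables are independent under $P$, each variable is exchangeable under $Q$, and the following hold.
\begin{enumerate}
\item[(a)] The simplified procedure of He et al.\ (2018) at level $\alpha$, with one decoy and the sum over the cases as its score, makes a discovery under $P$ with probability tending to one as $m\to\infty$. Under $Q$, its FDR is at least $(1-\varepsilon)^{n_0}-o(1)$.
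\item[(b)] Every procedure with FDR at most $\alpha$ under $Q$ makes a discovery under $P$ with probability at most $\alpha(1-\varepsilon)^{-n_0}$.
\end{enumerate}
\end{proposition}

Hence the target-decoy procedure has worst-case FDR one under dependence, and every valid repair must give up some of its discoveries for independent variables.

\section{An application to equality of means}\label{sec:means}

Since \eqref{eq:valid} concerns one variable at a time, a univariate tail approximation is enough for FDR control under arbitrary dependence. Consider $n$ cases and $n$ controls, paired by design or arbitrarily, and let $D_{ji}$ be the difference in variable $j$ within pair $i$. The vectors $(D_{1i},\dots,D_{mi})$ are independent and identically distributed. Assume that $D_{ji}$ has mean $\mu_j$ and variance $\sigma_j^2>0$, and that $\E|D_{ji}-\mu_j|^3\le M\sigma_j^3$ for a fixed $M$. The hypothesis $H_{j0}$ is $\mu_j=0$. The two groups may differ in any other respect.

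For any set of pairs, use the $p$-value $2\bar\Phi(|T_j|)$, where $T_j=\sum_iD_{ji}/(\sum_iD_{ji}^2)^{1/2}$ and $0/0=0$. Divide the pairs into $L$ equal blocks. Here the target $p$-values use \emph{all} $n$ pairs.

\begin{theorem}\label{thm:means}
Fix $q$, $\lambda>1$, $L$ and $\ell$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] If $\log m=o(n^{1/3})$, then Algorithm 1 satisfies $\limsup\FDR\le q(1+2\log\lambda)+\delta$, uniformly over all dependence between the variables.
\item[(b)] Suppose that $m\to\infty$ and that $m^{-2}\sum_{j,j'}|\mathrm{corr}(D_{j1},D_{j'1})|\to0$. Suppose also that the empirical distribution of the effects $\sqrt n\mu_j/\sigma_j$ converges weakly to a distribution $\Lambda$ on $\mathbb R$ with $\Lambda(\{0\})<1$. There is an $\varepsilon_0=\varepsilon_0(\Lambda,q,\lambda)>0$ such that, if $\ell/L\le\varepsilon_0$, Algorithm 1 reports the full-sample BH list with probability tending to one.
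\end{enumerate}
\end{theorem}

For any fixed positive ratio $\ell/L$, taking $L$ large makes $\delta$ arbitrarily small. Thus no subject has to be set aside in this example. Weak dependence is needed for power, but not for FDR control.

\section{Related works}\label{sec:related}

Once the number of rejections is confined to a nonrandom interval, our FDR bound is an instance of the shape-function argument of Blanchard and Roquain (2008). Their shape function must be chosen in advance. Theorem~\ref{thm:centre} lets the data locate it. The e-value and closure methods of Wang and Ramdas (2022) and Xu et al.\ (2025) also allow arbitrary dependence, but they work from one $p$-value or e-value per hypothesis and do not use the independence of the subjects.

For Gaussian null statistics, Wei (2026) bounded the FDR of BH by a multiple of $q\log(1/q)$ for every $m$, and Lei (2026) showed that no bound linear in $q$ holds. Theorem~\ref{thm:control} needs no distributional form, and its constant is close to one. Zhang (2026) showed that the threshold shared by the target-decoy procedure and the knockoff filter (Barber and Cand\`es, 2015) can fail badly under dependence, and gave repairs that use information on the joint distribution of the null signs. Part (b) of Proposition~\ref{prop:td} concerns all procedures with access to the raw data.

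Subsampling is used for error control in stability selection (Meinshausen and B\"uhlmann, 2010). Ramdas (2026) also reruns a testing procedure on resampled subjects, taking BY as the base procedure when the dependence is arbitrary. For $\ell=L-1$, Theorem~\ref{thm:centre} is essentially the argument behind the convex hull interval of Kuchibhotla et al.\ (2024). For general $\ell$ it rests on an inequality of Talagrand (1995).

Releasing a result only after a stability test is an idea from differential privacy (Dwork and Lei, 2009), as is the evaluation of a black-box statistic on all large subsets of the data (Kohli and Laskowski, 2023; Linder et al., 2025; Steinke and Steinke, 2025). Our lower bound uses additive secret sharing, in the spirit of the cryptographic lower bounds for adaptive data analysis of Hardt and Ullman (2014). To our knowledge, neither the removal of the BY factor for arbitrary tests nor its price in subjects has been established before.

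\section{Conclusion}\label{sec:conclusion}

When subjects are independent, the FDR can be controlled under any dependence between variables while keeping essentially the BH discoveries for independent variables. For tests based on $k$ subjects this costs about $\sqrt{2k\log(1/\alpha)}$ more subjects, and in general it cannot cost less.

The results have limitations. The test in the lower bound is artificial, and particular tests may need fewer extra subjects, as Theorem~\ref{thm:means} illustrates. The price is small only for large samples, so the method will not help with three replicates per group. Under strong dependence a tight check may fail, and Algorithm 3 then pays for a wider tolerance.

Finally, $B$ does not depend on $m$, but it is very large when both $\ell/L$ and $\delta$ are small. The proof of Theorem~\ref{thm:centre} uses only that any $\ell$ blocks are avoided by some subsample. The covering designs used by Steinke and Steinke (2025) can therefore reduce the computation, at the cost of smaller subsamples. The best trade-off between subjects and computation remains to be found.

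\appendix
\renewcommand{\thesection}{S}
\section{Supplementary Materials}

\subsection{Proof of Theorem \ref{thm:centre}}

Let $h(x,y)$ be the number of blocks in which two data sets $x$ and $y$ differ. The following lemma is a form of an inequality of Talagrand (1995, Section 2.1). We include its proof.

\begin{lemma}\label{lem:tal}
Let $a\ge0$, and let $f,g\ge0$ be measurable functions on a product of $L$ probability spaces. If $f(x)g(y)\le e^{ah(x,y)}$ for all $x,y$, then $\E f\,\E g\le\cosh^{2L}(a/2)$.
\end{lemma}

\begin{proof}
Let $L=1$. We may assume that neither function is identically zero, and rescale so that $\sup f=1$. Then $g\le e^a$ and $fg\le1$. The function $u=\max(f,e^{-a})$ therefore satisfies $f\le u$ and $g\le1/u$. Since $e^{-a}\le u\le1$, we have $u+e^{-a}/u\le1+e^{-a}$. Taking expectations and using the inequality of arithmetic and geometric means gives
\[
\E u\,\E(1/u)\le e^a(1+e^{-a})^2/4=\cosh^2(a/2).
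\]
For $L>1$, integrate out the first $L-1$ coordinates to obtain functions $\bar f,\bar g$ of the last one. By induction,
$\bar f(x_L)\bar g(y_L)\le\cosh^{2L-2}(a/2)\,e^{a\one\{x_L\ne y_L\}}$.
The case $L=1$ finishes the proof.
\end{proof}

For an integer $u$, let $A_u=\{\max_SR_S<u\}$ and $A'_u=\{\min_SR_S\ge u\}$. If $x\in A_u$ and $y\in A'_u$ agreed on $L-\ell$ blocks, the count on those blocks would be both less than $u$ and at least $u$. Hence $h(x,y)\ge\ell+1$. Apply Lemma~\ref{lem:tal} with $f=\one_{A_u}$ and $g=e^{a(\ell+1)}\one_{A'_u}$. Since $\sup_{v\ge0}(vx-\log\cosh v)=I(x)$,
\begin{equation}\label{eq:prod}
\Pr(A_u)\Pr(A'_u)\le\inf_{a\ge0}e^{-a(\ell+1)}\cosh^{2L}(a/2)=(\delta/2)^2.
\end{equation}
Let $r^*$ be the largest $u$ with $\Pr(A_u)\le\delta/2$. It exists because $\Pr(A_0)=0$ and $\Pr(A_{m+1})=1>\delta/2$. Then $\Pr(A_{r^*+1})>\delta/2$, so \eqref{eq:prod} gives $\Pr(A'_{r^*+1})\le\delta/2$. Outside $A_{r^*}\cup A'_{r^*+1}$ we have $\min_SR_S\le r^*\le\max_SR_S$. \qed

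\subsection{Proof of Theorem \ref{thm:control}}

Suppose that the event in Theorem~\ref{thm:centre} occurs and that a nonempty list is reported. Then $R/\lambda\le r^*\le\lambda R$. Hence $R$ lies in the nonrandom interval
\[
[u,v]=[\max(1,r^*/\lambda),\ \min(m,\lambda r^*)].
\]
If this interval is empty, then $\FDR\le\delta$. Otherwise $v/u\le\min(\lambda^2,m)$. When $\lambda=\infty$, simply take $[u,v]=[1,m]$.

For $R\in[u,v]$ and any $p$,
\[
\frac{\one\{p\le qR/m\}}R\le\frac{\one\{p\le qv/m\}}v+\int_u^v\one\{p\le qs/m\}\,\frac{ds}{s^2}.
\]
Indeed, if $p\le qR/m$, the right side is at least $1/v+\int_R^vs^{-2}ds=1/R$. The right side does not involve $R$. Summing over the true nulls and using \eqref{eq:valid}, we obtain
\[
\FDR\le\delta+\pi q+\pi q\int_u^v\frac{ds}s,
\]
which proves \eqref{eq:main}. For Algorithm 2, condition on $U$. For Algorithm 3, the FDP of the reported list is at most the sum of the FDPs of the $J$ lists. \qed

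\subsection{Proof of Theorem \ref{thm:power}}

Put $\kappa=\log\lambda$. We may assume $\gamma<\kappa$, since otherwise \eqref{eq:fail} exceeds one. Define
\[
\rho(u)=\sup\{t\in[0,1]:\bar G(t)\ge mt/u\}.
\]
The supremum is attained because $\bar G$ is nondecreasing. The function $\rho$ is nondecreasing, and $t_0\le\rho(u)\le1$ for $u\ge q_0$.

\emph{Most levels are good.} Let $g(x)=\log\rho(q_0e^x)$. Call $x=\kappa U$ good if $x\ge\gamma$ and $g(x+\gamma)-g(x-\gamma)\le\kappa$. We have
\[
\int_\gamma^\kappa\{g(x+\gamma)-g(x-\gamma)\}\,dx=\int_{\kappa-\gamma}^{\kappa+\gamma}g-\int_0^{2\gamma}g\le2\gamma\log(1/t_0).
\]
By Markov's inequality, the probability that $x$ is not good is at most the sum of the first two terms in \eqref{eq:fail}. Fix a good $x$, and put $q=q_0e^x$, $t_-=\rho(qe^{-\gamma})$ and $t_+=\rho(qe^\gamma)$. Then $t_0\le t_-\le t_+\le\lambda t_-$.

\emph{The counts concentrate.} Fix a subsample and let $G(t)$ be the number of its $p$-values that are at most $t$. H\"older's inequality over the $\Delta$ classes gives
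\[
\E e^{aG(t)}\le\exp\{\bar G(t)(e^{a\Delta}-1)/\Delta\}\qquad(a\in\mathbb R).
\]
Take $a=\pm\gamma/\Delta$. For $\gamma\le1$, both $1-(1+\gamma)e^{-\gamma}$ and $\gamma-1+e^{-\gamma}$ are at least $\gamma^2/4$. Therefore
\begin{align}
\Pr\{G(t)\le e^{-\gamma}\bar G(t)\}&\le e^{-\gamma^2\bar G(t)/(4\Delta)},\label{eq:low}\\
\Pr\{G(t)\ge s\}&\le e^{-\gamma^2s/(4\Delta)}\quad\text{if }\bar G(t)\le e^{-\gamma}s.\label{eq:up}
\end{align}
The BH threshold $\tau=qR_S/m$ is the largest $t$ with $G(t)\ge mt/q$. If $\tau<t_-$, then $G(t_-)<mt_-/q\le e^{-\gamma}\bar G(t_-)$. Here $\bar G(t_-)\ge r$, and \eqref{eq:low} applies. If $\tau>t_+$, then $s=R_S$ is an integer in $[r/\lambda,m]$ with $G(qs/m)\ge s$ and $\bar G(qs/m)<e^{-\gamma}s$, and \eqref{eq:up} applies to each such $s$.

A union bound shows that all $B$ thresholds lie in $[t_-,t_+]$, except with probability at most the last term in \eqref{eq:fail}. In that case all counts, including $R$, are within a factor $\lambda$ of each other and are at least $mt_0/q\ge r/\lambda$. \qed

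\subsection{Proof of Theorem \ref{thm:lower}}

We construct one dependent model that imitates any of $K$ independent models, according to which subjects are drawn. In each imitation the procedure must make discoveries, and each imitation contributes about $\min\{q,\Pr(Z\in J_w)\}$ to the FDR.

Fix $\eta\in(0,1/2)$, $k$ and $d\le c\sqrt k$. Put $n=k+d$, $B=\binom nk$, $S_0=\{1,\dots,k\}$ and
\[
t_w=m^{-3/4}\eta^{1-w},\qquad f_w=(1+\eta)t_w/q\qquad(1\le w\le K).
\]
Throughout, $m$ is large and $o(1)$ refers to $m\to\infty$. We use an even integer $N=N(m)$. It is chosen so large that each error below which vanishes as $N\to\infty$ for fixed $m$ is at most $1/m$. Let $\mathcal T$ be the family of $k$-subsets of $[N]=\{1,\dots,N\}$.

\medskip
\emph{Step 1: the test.} An observation consists of a label $a\in[N]$ and a \emph{share} in $\mathbb Z_{K+1}$ for each $T\in\mathcal T$ containing $a$. Given $k$ observations with distinct labels forming a set $T$, add their shares for $T$. If the sum is $w\in\{1,\dots,K\}$, let $\varphi=t_w$. In all other cases, including repeated labels, let $\varphi=1$.

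A \emph{key} $y$ assigns a share $y(a,T)$ to each pair with $a\in T\in\mathcal T$. The \emph{secret} of $T$ is $\sum_{a\in T}y(a,T)$. Let $F_y$ be the distribution of an observation with a uniform label and the shares prescribed by $y$. Under $F_y$, $\Pr(\varphi=t_w)$ equals the fraction of sets with secret $w$, multiplied by the probability that $k$ labels are distinct.

We generate random keys by first drawing the secrets. The shares of each $T$ are then drawn uniformly subject to their sum, independently over $T$. Consider $n$ observations with distinct labels. Their \emph{pattern} is the vector, indexed by the $k$-subsets $S$ of $\{1,\dots,n\}$, of the secrets of the corresponding label sets. It is a function of the observations. For any other $T$, at most $k-1$ shares are seen, and these are independent and uniform. Thus, given the labels and the pattern, the observations have a fixed distribution, however the secrets were drawn.

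\medskip
\emph{Step 2: the independent models.} In model $P_w$, draw $m$ independent keys $y_j$, whose secrets are independently equal to $w$ with probability $f_w$ and to $0$ otherwise. Given the keys, the variables are independent with distributions $F_{y_j}$.

Since $f_w>t_w/q$, the law of large numbers over $\mathcal T$ shows that \eqref{eq:signal} holds at $t_w$ with probability $1-o(1)$ over the keys. Hence a $q$-sensitive procedure makes a rejection with probability $1-o(1)$ under $P_w$, averaged over the keys. Also, with probability $1-o(1)$, no variable has a repeated label among the $n$ subjects.

\medskip
\emph{Step 3: the dependent model.} Regard $[N]$ as a population. Give half of its members the sign $+1$ and the others $-1$. For $U\in\mathcal T$, let $W(U)$ be the sum of its signs divided by $\sqrt k$. The \emph{colour} of $U$ is the index $w$ of the interval nearest to $W(U)$, with ties broken by the smaller index. Call $U$ \emph{deep} if $W(U)\in J_w$. Let $\nu_w$ be the fraction of sets that are deep and have colour $w$, and put
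\[
\theta_w=(1-\eta)^4\min(1,q/\nu_w).
\]
Set $\theta(U)=\theta_w$ if $U$ is deep with colour $w$, and $\theta(U)=0$ if $U$ is not deep.

Independently for each variable $j$, draw a uniform permutation $\sigma_j$ of $[N]$, and \emph{mark} $j$ with probability $1-\eta$. Independently for each $U$, of colour $w$ say, let the secret of $\sigma_j(U)$ in the key $y_j$ be $w$ with probability
\[
\frac{f_w\theta(U)}{1-\eta}\ \text{ if $j$ is marked},\qquad\frac{f_w\{1-\theta(U)\}}\eta\ \text{ if it is not},
\]
and $0$ otherwise. A subject is a uniform draw $v$ from $[N]$. Its value of variable $j$ is the observation with label $\sigma_j(v)$ and shares given by $y_j$. Given the keys and permutations, the subjects are independent and identically distributed, and variable $j$ has distribution $F_{y_j}$.

For a marked variable, the expected fraction of secrets in $\{1,\dots,w\}$ is
\[
\sum_{w'\le w}\frac{f_{w'}\theta_{w'}\nu_{w'}}{1-\eta}\le(1+\eta)(1-\eta)^3\sum_{w'\le w}t_{w'}\le(1+\eta)(1-\eta)^2t_w<t_w.
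\]
By the law of large numbers, all marked variables are therefore true nulls with probability $1-o(1)$. Let $\mathcal R$ be the rejection set and let $M$ be the number of its marked members divided by $|\mathcal R|\vee1$. Averaging over the keys, permutations and marks gives
\begin{equation}\label{eq:marked}
\FDR^*_m\ge\E M-o(1).
\end{equation}

\emph{Step 4: imitation.} Let $v=(v_1,\dots,v_n)$ be the sampled members. Identify each $S\subset\{1,\dots,n\}$ with $\{v_i:i\in S\}$. Let $E_w$ be the event that the $v_i$ are distinct and all their $k$-subsets have colour $w$. These events are disjoint.

Fix $v\in E_w$ and average over the keys, permutations and marks. The variables, together with their marks, are then independent. The labels of a variable are uniform among distinct $n$-tuples, independently of its mark and pattern. Each entry of its pattern equals $w$ with probability exactly $f_w$, and is otherwise $0$. Two or more entries are nonzero with probability $O(f_w^2)$.

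The labels and patterns have these same properties under $P_w$, given that no labels are repeated. They determine the distribution of a pattern up to $O(f_w^2)$ in total variation. By Step 1, the distribution of the whole data given $v$ is thus within
\begin{equation}\label{eq:tv}
O(mf_w^2)+o(1)=o(1)
\end{equation}
of $P_w$ in total variation, uniformly over $v\in E_w$.

Next, for each variable and each $S$,
\begin{align*}
\Pr(\text{marked, only entry $S$ is nonzero}\mid v)&\ge f_w\theta(S)\{1-Bf_w/(1-\eta)\},\\
\Pr(\text{only entry $S$ is nonzero}\mid v)&\le f_w,\\
\Pr(\text{marked, all entries are zero}\mid v)&\ge1-\eta-Bf_w.
\end{align*}
Let $A$ be the event that no pattern has two or more nonzero entries. On $A$, let $S_j$ be the nonzero entry of variable $j$, or $S_0$ if there is none. For large $m$, the three bounds show that on $A$ the conditional probability that $j$ is marked, given $v$ and all the data, is at least $(1-\eta)\theta(S_j)$. Consequently
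\[
\E(M\one_{E_w})\ge(1-\eta)\,\E\Big[\one_{E_w}\one_A\frac{\sum_{j\in\mathcal R}\theta(S_j)}{|\mathcal R|\vee1}\Big].
\]
The quantity in brackets is a $[0,1]$-valued function of $v$, the data and the randomization of the procedure. By \eqref{eq:tv}, at a cost of $o(1)$ we may replace the data by a draw from $P_w$ that is independent of $v$. (Let $A$ fail if labels are repeated.) By symmetry among the subjects,
\[
\E\{\one_{E_w}\theta(S)\}=\theta_w\Pr(E_w,\ S_0\text{ deep})\qquad\text{for every }S.
\]
Since $P_w(A,\ \mathcal R\ne\emptyset)\to1$, integrating over $v$ first yields
\begin{equation}\label{eq:world}
\E(M\one_{E_w})\ge(1-\eta)\,\theta_w\Pr(E_w,\ S_0\text{ deep})-o(1).
\end{equation}

\emph{Step 5: the probability of imitation.} As $N\to\infty$, the sampled members are distinct with probability tending to one, and their signs converge to independent fair signs. Hence $\nu_w\to\nu_{w,k}$, the probability that a sum of $k$ fair signs divided by $\sqrt k$ lies in $J_w$.

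Choose $g>0$ so that the distances between the intervals are at least $2c+2g$. Let $Y$ be the sum of the signs of the $d$ subjects outside $S_0$. Every $k$-subset $S$ omits $d$ subjects, so
\[
|W(S)-W(S_0)|\le(|Y|+d)/\sqrt k\le c+|Y|/\sqrt k.
\]
If $W(S_0)\in J_w$ and $|Y|<g\sqrt k$, all subsets therefore have colour $w$. By Chebyshev's inequality,
\[
\Pr(E_w,\ S_0\text{ deep})\ge\nu_{w,k}-\frac d{g^2k}-o(1).
\]
Combining this with \eqref{eq:marked} and \eqref{eq:world} gives
\[
\liminf_{m\to\infty}\FDR^*_m\ge(1-\eta)^5\sum_{w=1}^K\Big\{\min(q,\nu_{w,k})-\frac c{g^2\sqrt k}\Big\}.
\]
By the central limit theorem, $\nu_{w,k}\to\Pr(Z\in J_w)$. Choose $\eta$ small and then $k$ large. \qed

\subsection{Proof of Theorem \ref{thm:price}}

\emph{Upper bound.} Fix $c>[2\log\{2/(\alpha-q)\}]^{1/2}$. Use one subject per block and $\ell=d=\lceil c\sqrt k\rceil$. By \eqref{eq:delta}, $\delta<\alpha-q$ for all large $k$. For such $k$, choose $\lambda>1$ with $q\lambda(1+2\log\lambda)+\delta\le\alpha$, and run Algorithm 2 with $q_0=q$. Theorem~\ref{thm:control} gives $\FDR^*_m\le\alpha$ for all $m$.

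Under \eqref{eq:signal} and independence, Theorem~\ref{thm:power} applies with $\Delta=1$, $t_0\ge m^{-3/4}$ and $r\ge m^{1/4}$. With $\gamma=m^{-1/10}$, the bound \eqref{eq:fail} tends to zero uniformly. So with probability tending to one the reported list is nonempty and contains the BH list at level $q$.

\emph{Lower bound.} Choose finitely many intervals with positive pairwise distances, each of normal probability at most $q$, and with total probability above $\alpha$. Theorem~\ref{thm:lower} gives a $c>0$ such that $d^*>c\sqrt k$ for large $k$.

If $q>\alpha/2$, take any $0<c<c'<z_{\alpha/2}$ and the intervals $(-\infty,-c']$ and $[c',\infty)$. Since $2\min\{q,\bar\Phi(c')\}>\alpha$, we again have $d^*>c\sqrt k$ for large $k$. Let $c$ increase to $z_{\alpha/2}$. \qed

\subsection{Proof of Proposition \ref{prop:td}}

Under $P$, all case values are independent Bernoulli$(\varepsilon)$ and all control values are $0$. Under $Q$, the cases are as before. Each control independently has all $m$ values equal to $1$ with probability $\varepsilon$, and all equal to $0$ otherwise.

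Under $Q$, the values of each variable are independent Bernoulli$(\varepsilon)$ across all subjects. So every null is true, and the FDR is the probability of a rejection. With probability $(1-\varepsilon)^{n_0}$ all controls are zero, and given this event the data have distribution $P$. Hence every procedure satisfies
\[
\FDR_Q\ge(1-\varepsilon)^{n_0}P(\text{at least one rejection}).
\]
This proves (b), and it reduces (a) to its first assertion.

With one decoy, the target-decoy procedure gives each variable the larger of its two scores and labels it by the winner, breaking ties at random. It makes rejections if, in some initial segment of the ranked list, $(\#\text{decoys}+1)/(\#\text{targets}\vee1)\le\alpha$. Under $P$, the highest possible score $n_1$ is attained exactly by the variables whose cases all equal $1$. Their number tends to infinity in probability. Each is independently labelled as a decoy with probability $1/(2C)$, where $C=\binom{n_0+n_1}{n_1}$. On this segment the ratio converges to $1/(2C-1)<\alpha$. \qed

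\subsection{Proof of Theorem \ref{thm:means}}

(a) We use the following result of Jing et al.\ (2003). There is an absolute constant $C$ such that, when $\mu_j=0$,
\[
\Big|\frac{\Pr(T_j\ge x)}{\bar\Phi(x)}-1\Big|\le\frac{CM(1+x)^3}{\sqrt n}\qquad\text{for }0\le x\le n^{1/6}M^{-1/3}.
\]
The same holds for $-T_j$. For $t\ge q/m$ we have $z_{t/2}\le\{2\log(2m/q)\}^{1/2}=o(n^{1/6})$. Thus \eqref{eq:valid} holds with $\pi=1+o(1)$, and Theorem~\ref{thm:control} applies.

(b) Write $\xi_j=\sqrt n\mu_j/\sigma_j$. Consider a fixed set of $sn$ pairs, where $s=1$ or $s=1-\ell/L$, and let $G(t)$ count its $p$-values that are at most $t$.

Take any sequence of pairs $(j,j')$ along which $\xi_j$, $\xi_{j'}$ and the correlation converge. The bound on third moments gives $\sum_iD_{ji}^2/(sn\sigma_j^2)\to1$ in probability. By Lyapunov's theorem, $(T_j,T_{j'})$ converges to a bivariate normal vector with unit variances, the limiting correlation, and means $\sqrt s$ times the limiting effects. By compactness, the marginal and joint probabilities of $\{p_j\le t\}$ and $\{p_{j'}\le t\}$ are approximated by their normal values, uniformly over bounded effects. For a bivariate normal vector, the covariance of two such indicators is at most the absolute correlation (Gebelein, 1941). Since the effects are tight and the average absolute correlation tends to zero, Chebyshev's inequality gives
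\[
G(t)/m\to F_s(t):=\int\Pr\big(|Z+\sqrt s\,\xi|\ge z_{t/2}\big)\,d\Lambda(\xi)
\]
in probability. The convergence is uniform in $t$, because $G$ is monotone and $F_s$ is continuous.

The derivative $F_s'(t)=\int e^{-s\xi^2/2}\cosh(\sqrt s\,\xi z_{t/2})\,d\Lambda(\xi)$ is strictly decreasing and tends to infinity as $t\downarrow0$. So $F_s(t)/t$ decreases strictly from $\infty$ to $1$, and equals $1/q$ at a unique $\tau_s\in(0,1)$. Uniform convergence implies that the BH count divided by $m$ tends to $\tau_s/q$ in probability.

As $F_s(t)$ is continuous in $s$, we have $\tau_s\to\tau_1$ as $s\to1$. Choose $\varepsilon_0$ so that $1/\lambda<\tau_s/\tau_1<\lambda$ whenever $1-s\le\varepsilon_0$. The number of subsamples is fixed, so the check is passed with probability tending to one. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
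\item Barber, R. F. and E. J. Cand\`es (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.
\item Benjamini, Y. and Y. Hochberg (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 289--300.
\item Benjamini, Y. and D. Yekutieli (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.
\item Blanchard, G. and E. Roquain (2008). Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.} 2, 963--992.
\item Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.
\item Dwork, C. and J. Lei (2009). Differential privacy and robust statistics. \emph{Proc. STOC}, 371--380.
\item Fithian, W. and L. Lei (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 3091--3118.
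\item Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} 21, 364--379.
\item Guo, W. and M. B. Rao (2008). On control of the false discovery rate under no assumption of dependency. \emph{J. Statist. Plann. Inference} 138, 3176--3188.
\item Hardt, M. and J. Ullman (2014). Preventing false discovery in interactive data analysis is hard. \emph{Proc. FOCS}, 454--463.
\item He, K., M. Li, Y. Fu, F. Gong and X. Sun (2018). Null-free false discovery rate control using decoy permutations. arXiv:1804.08222.
\item Hemerik, J. and J. J. Goeman (2018). False discovery proportion estimation by permutations: confidence for significance analysis of microarrays. \emph{J. R. Stat. Soc. B} 80, 137--155.
\item Jing, B.-Y., Q.-M. Shao and Q. Wang (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} 31, 2167--2215.
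\item Kohli, N. and P. Laskowski (2023). Differential privacy for black-box statistical analyses. \emph{Proc. Privacy Enhancing Technologies} 2023(3).
\item Kuchibhotla, A. K., S. Balakrishnan and L. Wasserman (2024). The HulC: confidence regions from convex hulls. \emph{J. R. Stat. Soc. B} 86, 586--622.
\item Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.
\item Linder, E., S. Raskhodnikova, A. Smith and T. Steinke (2025). Privately evaluating untrusted black-box functions. arXiv:2503.19268.
\item Liu, W. and Q.-M. Shao (2014). Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control. \emph{Ann. Statist.} 42, 2003--2025.
\item Meinshausen, N. and P. B\"uhlmann (2010). Stability selection. \emph{J. R. Stat. Soc. B} 72, 417--473.
\item Ramdas, A. (2026). The stable false discovery rate. arXiv:2611.19585.
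\item Steinke, G. F. and T. Steinke (2025). Privately estimating black-box statistics. arXiv:2510.00322.
\item Storey, J. D., J. E. Taylor and D. Siegmund (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. B} 66, 187--205.
\item Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 73--205.
\item Wang, R. and A. Ramdas (2022). False discovery rate control with e-values. \emph{J. R. Stat. Soc. B} 84, 822--852.
\item Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\item Westfall, P. H. and S. S. Young (1993). \emph{Resampling-Based Multiple Testing}. Wiley.
\item Xu, Z., L. Fischer and A. Ramdas (2025). Bringing closure to FDR control: beating the e-Benjamini--Hochberg procedure. arXiv:2504.11759.
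\item Zhang, X. (2026). Mirror and knockoff+ thresholds under dependence. arXiv:2607.17084.
\end{list}
}

\end{document}
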